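# A short proof of the description of the metric completion of Outer space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algom-Kfir proved that a tree in the boundary of Outer space lies in the completion for the Lipschitz metric if and only if its arc stabilizers are trivial and its orbits are not dense. We give a short, elementary proof. The main step is a new proof, by induction on the rank, that every action of a finitely generated free group with trivial arc stabilizers is a limit from above of free simplicial actions. No structure theory of actions on ℝ-trees is used.

## 1. Introduction

Let $F$ be a free group of rank $n\ge2$. A *tree* is an ℝ-tree, and all actions are isometric. The length function of an $F$-tree $T$ is $\ell_T(g)=\inf_x d_T(x,gx)$. The tree is *minimal* if it has no proper invariant subtree. It is *irreducible* if it has no invariant point, end or line. It has *trivial arc stabilizers* if each $g\ne1$ fixes at most one point.

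The volume of a free simplicial $F$-tree is the total length of its quotient graph. Culler and Vogtmann's Outer space $\mathcal X$ consists of the minimal free simplicial $F$-trees of volume 1. The Lipschitz distance $d(X,Y)\ge0$ is the logarithm of the infimal Lipschitz constant of an equivariant map $X\to Y$.

Following [AK], a sequence $\xi=(X_k)$ in $\mathcal X$ is *admissible* if
$$\lim_m\limsup_k d(X_m,X_k)=0.$$
For admissible $\xi=(X_k)$ and $\zeta=(Y_k)$, put
$$c(\xi,\zeta)=\lim_m\lim_k d(X_m,Y_k).$$
These limits exist in $[0,\infty]$, as we show in §3.1. The *completion* $\hat{\mathcal X}$ is the set of admissible sequences, with $\xi$ and $\zeta$ identified when $c(\xi,\zeta)=c(\zeta,\xi)=0$.

(The general definition in [AK] also identifies sequences with the same closest forward limit $X\in\mathcal X$. In Outer space this adds nothing. If $d(X_k,X)\to0$, then the $X_k$ stay in a thick part, where $d$ is symmetric up to a multiplicative constant [AB], so $d(X,X_k)\to0$ too.)

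**Theorem 1** (Algom-Kfir).

(a) *For every admissible $\xi=(X_k)$, the functions $\ell_{X_k}$ converge pointwise to a nonzero function $\ell_\xi$. The map $\xi\mapsto[\ell_\xi]$ identifies $\hat{\mathcal X}$ with a subset of the closure of $\mathcal X$ in the space of projective length functions.*

(b) *Let $T$ be a minimal irreducible $F$-tree. Its homothety class $[T]$ lies in $\hat{\mathcal X}$ if and only if $T$ has trivial arc stabilizers and its orbits are not dense.*

Trees in $\partial\mathcal X$ are minimal and irreducible, and both conditions in (b) are invariant under scaling. So (b) contains the main theorem of [AK], Theorem 3 there.

The difficulty lies in the following statement, which we also prove in full.

**Theorem 2** (Horbez). *Let $T$ be an $F$-tree with trivial arc stabilizers. There are minimal free simplicial $F$-trees $S_k$ with equivariant 1-Lipschitz maps $S_k\to T$, such that $\ell_{S_k}\to\ell_T$ pointwise.*

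### Previous proofs

Algom-Kfir [AK] constructs the limit of a Cauchy sequence by Gromov–Hausdorff convergence and studies its quotient volume. Both implications in her proof use two structural results: Levitt's decomposition into a graph of actions [L], and Levitt and Lustig's theorem that trees with dense orbits are dominated by simplicial trees of small volume [LL].

The most direct route I know in the later literature is to quote Theorem 2. Horbez proved it for minimal trees in [H1] and [H2, Theorem 5.3]. His proofs approximate $T$ by geometric trees and then use Rips theory of foliated band complexes, building on Bestvina–Feighn [BF] and Guirardel [G].

### What is new

The contribution is the proof. It uses no geometric trees, Rips machine, Levitt decomposition, Levitt–Lustig theorem, quotient volume of ℝ-trees or Gromov–Hausdorff topology. It does not assume that very small trees lie in the closure of Outer space.

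The idea is to map a free simplicial tree to $T$ and fold it, as in Stallings [S]. A fold along a path shorter than the volume of the quotient graph misses an edge. It therefore takes place in a subgroup of smaller rank, where induction performs it up to a small error. Bounded cancellation shows that the first fifth of any available fold is this short. So an optimal approximation has nothing left to fold.

### Standard facts used

**(F1)** [CM, §1] The infimum defining $\ell(g)$ is attained on a subtree $A_g$, and $d(x,gx)=\ell(g)+2d(x,A_g)$. If $\ell(g)>0$, then $A_g$ is a line, the axis, which $g$ translates by $\ell(g)$. Consequently $\ell(g)=\max\{0,\,d(x,g^2x)-d(x,gx)\}$ for every $x$.

**(F2)** [Ch, §2.4] A connected metric space satisfying the four-point condition (0-hyperbolicity) is a tree.

**(F3)** [CM, §§2–3] If an $F$-tree has the same length function as a minimal irreducible $F$-tree $T$, then it contains an invariant subtree equivariantly isometric to $T$.

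**(F4)** (White; see [FM, Proposition 3.15].) For $X,Y\in\mathcal X$ we have $e^{d(X,Y)}=\sup_{g\ne1}\ell_Y(g)/\ell_X(g)$. The supremum is attained in a finite set that depends only on $X$.

## 2. Approximation from above

In this section $G$ is a free group of any finite rank, possibly 0 or 1, and $T$ is a $G$-tree with trivial arc stabilizers. We do not assume that $T$ is minimal.

A *model* is a simplicial tree $S$ with a free cocompact simplicial $G$-action, together with an equivariant map $f:S\to T$ that sends each edge at constant speed onto an arc or a point. Give each edge the length of its image, allowing length zero. This defines a path pseudometric $d_S$ and a total length $\operatorname{vol}(S)$ for $S/G$. Any point can be made a vertex by equivariant subdivision.

Define the *excess*
$$e_S(x,y)=d_S(x,y)-d_T(fx,fy)\ge0 .$$
We use two simple observations.

- The image $f([x,y])$ contains $[fx,fy]$.
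- By the triangle inequality, the excess does not increase on passing to a subarc. Any two points in the convex hull of a finite set $K$ lie on an arc with endpoints in $K$. So a bound for $e_S$ on $K$ also holds on its convex hull.

### 2.1. Bounded cancellation

The next lemma is a form of the bounded cancellation lemma [Co, BFH]. For ℝ-trees it is usually deduced from simplicial approximations, which would be circular here, so we prove it directly. The comparison of a forest with polynomial growth is borrowed from the theory of independent generators of Gaboriau, Levitt and Paulin [GLP].

**Lemma 3.** *If $x,x'$ are points of a model $S$ with $fx=fx'$, then $f([x,x'])$ lies within distance $2\operatorname{vol}(S)$ of $fx$.*

*Proof.* Choose $o\in[x,x']$ maximizing $\delta=d_T(fo,fx)$. For $0<t<\delta$, let $y_t\in[fo,fx]$ be the point at distance $t$ from $fo$. Let $\alpha(t)$ and $\beta(t)$ be the first points mapped to $y_t$ on the way from $o$ to $x$ and to $x'$, respectively. The interval $(0,\delta)$ splits into finitely many intervals, on each of which $\alpha$ and $\beta$ each run along a single edge at unit speed.

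The image of the open arc $(\alpha(t),\beta(t))$ lies in the component of $T\setminus\{y_t\}$ containing $fo$. By the choice of $o$,
$$\max\{d_T(fz,y_t):z\in[\alpha(t),\beta(t)]\}=t. \tag{1}$$

Remove from $(0,\delta)$ every $t$ for which $\alpha(t)$ or $\beta(t)$ is a vertex, or $y_t$ has nontrivial stabilizer. Call the remaining set $I_0$. Only countably many values were removed, because each $g\ne1$ fixes at most one point of $T$.

Define a graph $\Gamma$ whose vertices are all the points of $S$. For each $g\in G$ and $t\in I_0$ it has an edge from $g\alpha(t)$ to $g\beta(t)$, called a *chord of height $t$*. This graph is locally finite, since $G$ acts freely and $\alpha,\beta$ have finitely many pieces.

All vertices in one component of $\Gamma$ have the same image $y\in T$. A chord $(g,t)$ in that component satisfies $gy_t=y$, so $t$ determines $g$. Thus *the chords in a component have distinct heights*. This has two consequences.

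*The graph $\Gamma$ is a forest.* Suppose it has a cycle. Since $S$ is a tree, the arc spanned by the highest chord of the cycle is covered by the arcs spanned by the others. But by (1), its image reaches farther from $y$ than any of theirs.

*The graph $\Gamma$ has polynomial growth.* If chords of heights $t$ and $t'$ share an endpoint, then two of the unit-speed pieces pass through the same point of $S/G$, at times $t$ and $t'$. Hence $t'=\pm t+b$, with $b$ in a fixed finite set $B$. So the chords within $m$ steps of a given chord have at most $2(2m+1)^{|B|}$ heights, and there are at most that many of them.

It follows that $\Gamma$ has no nonempty subgraph with all degrees at least 3, since such a forest grows exponentially.

Now prune $\Gamma$ in rounds. In each round, delete all chords that have an endpoint of current degree 1 or 2. Every chord is eventually deleted: by local finiteness, the surviving chords would form a subgraph with all degrees at least 3.

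The process is $G$-invariant. After $j$ rounds, let $I_j$ be the set of remaining heights, and let $D_j\subset S/G$ be the set of points of degree 1 or 2. Up to countable sets, these are finite unions of intervals. The $D_j$ are disjoint, because their points have degree 0 after the next round.

Each $t\in I_j\setminus I_{j+1}$ has $\alpha(t)$ or $\beta(t)$ projecting into $D_j$. This gives a piecewise isometric map $I_j\setminus I_{j+1}\to D_j$ that is at most two-to-one. Taking Lebesgue measures,
$$\delta=\sum_j|I_j\setminus I_{j+1}|\le2\sum_j|D_j|\le2\operatorname{vol}(S).\qquad\blacksquare$$

### 2.2. Induction on the rank

Let $V$ be a free $G$-set with finitely many orbits, equipped with an equivariant map $f:V\to T$. A *model over $V$* is a model whose vertex set contains the $G$-set $V$ and whose map extends $f$. Call $V$ *good* if, for every finite $K\subset V$ and every $\varepsilon>0$, some model over $V$ has excess at most $\varepsilon$ on $K$.

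**Proposition 4.** *Every such $V$ is good.*

*Proof.* We use induction on the rank of $G$.

**Step 1: it suffices to find one nonempty good set.**

Invariant subsets of good sets are good. So it is enough to show that if $V\neq\emptyset$ is good, then so is $V\sqcup Gw$, for any value $q=fw$.

Let $H$ be the closure of the convex hull of $f(V)$, and let $r$ be the point of $H$ nearest to $q$. An element $g\ne1$ preserves distance to $H$, so it fixes every point of $[r,q]\cap g[r,q]$. This intersection therefore has at most one point. Hence, for $g\ne h$ and $y\in H$,
$$\begin{aligned}d_T(gq,hq)&=2d_T(q,r)+d_T(gr,hr),\\ d_T(gq,y)&=d_T(q,r)+d_T(gr,y).\end{aligned}\tag{2}$$
Choose $u,v\in V$ and $r'\in[fu,fv]$ within $\varepsilon$ of $r$. Replacing $r$ by $r'$ changes the right sides of (2) by at most $4\varepsilon$.

Given finite sets $K\subset V$ and $P\subset G$, take a model over $V$ with excess at most $\varepsilon$ on $K\cup Pu\cup Pv$, and hence on its convex hull. Choose $z\in[u,v]$ with $fz=r'$. For every $g\in G$, attach a new edge from $gz$ to $gw$. In the resulting model the analogues of (2) hold, with $w,z$ in place of $q,r$ and with $y\in V$. So the excess on $K\cup Pw$ is at most $5\varepsilon$. This completes Step 1.

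If $G$ is trivial, a single point is good, and we are done. Assume from now on that $G\ne1$ and that the proposition holds in smaller rank. The *core* of a model is its minimal invariant subtree, which is the union of the axes.

**Step 2: short arcs can be folded.**

*Let $x,x'$ be vertices of a model $S$ with $fx=fx'$ and $d_S(x,x')<\operatorname{vol}(\operatorname{core}S)$. Let $L$ be a finite set of vertices and let $\varepsilon>0$. Then there is a model $S'$ over the vertex set of $S$ such that*
$$d_{S'}(x,x')\le\varepsilon\qquad\text{and}\qquad d_{S'}\le d_S+\varepsilon\ \text{ on }L.$$

The image of $[x,x']$ in $S/G$ is a connected subgraph. It is too short to contain the image of the core, so its rank is smaller than that of $G$. Let $C\subset S$ be the component of its preimage that contains $[x,x']$. The stabilizer $G'$ of $C$ is the fundamental group of this subgraph.

Apply the induction hypothesis to $G'$ and the vertex set of $C$. We obtain a $G'$-model $C'$ in which the pair $x,x'$ and all pairs adjacent in $C$ have excess at most any prescribed $\varepsilon'>0$. This is possible because these pairs form finitely many $G'$-orbits.

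Distinct translates of $C$ are disjoint. Replace them equivariantly by copies of $C'$, keeping all other edges of $S$ attached to the same vertices. Replacing disjoint subtrees of a tree by trees gives a tree, and the action remains free and cocompact. So we obtain a model $S'$.

In $S'$ we have $d_{S'}(x,x')\le\varepsilon'$, and the distance between the endpoints of any edge of $S$ has grown by at most $\varepsilon'$. Taking $\varepsilon'$ small enough completes Step 2.

**Step 3: one orbit is good.**

Fix a basis of $G$ and an element $a$ of that basis. Choose $p\in T$ with $d_T(p,ap)=\ell_T(a)$. We show that $V=G$, with $f(g)=gp$, is good. Let $K\subset G$ be a ball of radius at least 1 about the identity in the Cayley tree.

Each model $S$ over $G$ gives a vector $e_S|_{K\times K}$ in $[0,\infty)^{K\times K}$. Let $\mathcal E$ be the closure of the set of these vectors. We must show that $0\in\mathcal E$.

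Consider the vectors in $\mathcal E$ that vanish on all pairs adjacent in the Cayley tree. They form a closed set, which is nonempty because the Cayley tree is itself a model. Choose one of them, $e$, with the least sum of coordinates. Since $K$ is connected in the Cayley tree, it suffices to prove that
$$e(u,v)=e(v,w)=0\quad\Longrightarrow\quad e(u,w)=0 .$$

Suppose instead that $e(u,v)=e(v,w)=0$ and $e(u,w)=2\delta>0$. Let $S$ run through a sequence of models whose vectors tend to $e$. The notation $o(1)$ refers to this sequence.

*There is a fold of size about $\delta$.* Let $m$ be the median of $u,v,w$ in $S$. Since $[u,m]\subset[u,v]$ and $[m,w]\subset[v,w]$, both $e_S(u,m)$ and $e_S(m,w)$ are $o(1)$. So the arc $J=[fm,fu]\cap[fm,fw]$ has length
$$|J|=\tfrac12\big(e_S(u,w)-e_S(u,m)-e_S(m,w)\big)=\delta+o(1).$$
For $0\le t\le|J|$, choose $x_t\in[m,u]$ and $x'_t\in[m,w]$ that both map to the point of $J$ at distance $t$ from $fm$. Then
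$$d_S(x_t,x'_t)=2t+o(1).\tag{3}$$

*The core is not small.* The arc $[1,a]\subset S$ runs to the axis of $a$, follows it for one period, and leaves it. That period has length at least $\ell_T(a)=d_T(p,ap)$. So the vertex $1$ is within $\frac12e_S(1,a)=o(1)$ of the core.

Add to the core all translates of the arc joining it to $1$. This gives a model inside $S$ that contains $[u,w]$ and has volume $\operatorname{vol}(\operatorname{core}S)+o(1)$. Apply Lemma 3 in this model to $x_t,x'_t$ with $t=|J|$. Since $m\in[x_t,x'_t]$, we get
$$\operatorname{vol}(\operatorname{core}S)\ge\delta/2-o(1).\tag{4}$$

*Fold one fifth.* Now take $t=\delta/5$, and make $x=x_t$ and $x'=x'_t$ vertices. By (3) and (4), eventually
$$d_S(x,x')=2\delta/5+o(1)<\operatorname{vol}(\operatorname{core}S).$$
Apply Step 2 with $L=K\cup\{x,x'\}$ and $\varepsilon=o(1)$. The resulting models satisfy $e_{S'}\le e_S+o(1)$ on $K$. Since $u,x,x',w$ lie in this order on an arc of $S$, they also satisfy
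$$d_{S'}(u,w)\le d_S(u,x)+d_S(x',w)+o(1)=d_S(u,w)-2\delta/5+o(1).$$

A subsequence of their vectors converges to some $e'\in\mathcal E$ with $0\le e'\le e$ and $e'(u,w)<e(u,w)$. This contradicts the choice of $e$. $\blacksquare$

*Proof of Theorem 2.* Fix $p\in T$. Proposition 4, applied to $V=F$ and $f(g)=gp$, gives models $S_k$ with $d_{S_k}(1,g)\to d_T(p,gp)$ for every $g\in F$. Equivariantly lengthen the edges of $S_k$ by a positive amount small enough to preserve these limits. Now $S_k$ is a free simplicial metric tree, and its map to $T$ is still 1-Lipschitz. The last formula in (F1) gives $\ell_{S_k}\to\ell_T$. Finally, replace $S_k$ by its core. $\blacksquare$

## 3. Proof of Theorem 1

For nonnegative functions $\ell,\ell'$ on $F$, put
$$\Lambda(\ell,\ell')=\inf\{\lambda>0:\ell'\le\lambda\ell\}\in[0,\infty].$$
Inside $\Lambda$, a tree stands for its length function. Thus $d=\log\Lambda$ on $\mathcal X$ by (F4).

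If $X\in\mathcal X$ and the $Y_k$ are minimal free simplicial $F$-trees, then
$$\ell_{Y_k}\to\ell\ \text{ pointwise}\quad\Longrightarrow\quad\Lambda(X,Y_k)\to\Lambda(X,\ell)<\infty.\tag{5}$$
Indeed, by (F4) and scaling, $\Lambda(X,Y_k)$ converges to the maximum of $\ell/\ell_X$ on a fixed finite set. This maximum is at most $\Lambda(X,\ell)$. The reverse inequality follows by taking limits in $\ell_{Y_k}\le\Lambda(X,Y_k)\,\ell_X$.

### 3.1. Part (a)

Let $\xi=(X_k)$ be admissible, so that $\lambda_m=\limsup_k\Lambda(X_m,X_k)$ tends to 1. For large $m$ we have
$$\limsup_k\ell_{X_k}\le\lambda_m\ell_{X_m}.$$
Taking the lower limit in $m$ shows that $\ell_{X_k}$ converges pointwise to a finite function $\ell_\xi$, and that $\ell_\xi\le\lambda_m\ell_{X_m}$. By (5), $\Lambda(X_1,\ell_\xi)\ge1$, so $\ell_\xi\ne0$.

Let $\zeta=(Y_k)$ also be admissible. By (5), $\lim_kd(X_m,Y_k)=\log\Lambda(X_m,\ell_\zeta)$. Moreover,
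$$\Lambda(X_m,\ell_\zeta)\le\lambda_m\Lambda(\ell_\xi,\ell_\zeta)\qquad\text{and}\qquad\ell_\zeta\le\Lambda(X_m,\ell_\zeta)\,\ell_{X_m}.$$
Letting $m\to\infty$ in these two inequalities gives the distance formula
$$c(\xi,\zeta)=\log\Lambda(\ell_\xi,\ell_\zeta).$$

So $\xi$ and $\zeta$ define the same point of $\hat{\mathcal X}$ exactly when $\ell_\xi=\ell_\zeta$. If $\ell_\zeta=\lambda\ell_\xi$, then $c(\xi,\zeta)=\log\lambda$ and $c(\zeta,\xi)=-\log\lambda$ are both nonnegative, so $\lambda=1$. This proves (a).

### 3.2. Part (b): the conditions are sufficient

Suppose that $T$ has trivial arc stabilizers and that its orbits are not dense. Take $S_k\to T$ from Theorem 2, and put $\nu_k=\operatorname{vol}(S_k)$ and $X_k=S_k/\nu_k\in\mathcal X$.

The maps $S_k\to T$ are onto, because $T$ is minimal. So every orbit in $T$ is $\nu_k$-dense, and therefore $\inf_k\nu_k>0$. Also $\nu_k\le\Lambda(X_1,S_k)$, because $\Lambda(X_1,X_k)\ge1$. Thus $(\nu_k)$ is bounded, by (5).

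Pass to a subsequence with $\nu_k\to\nu\in(0,\infty)$. Then $\ell_{X_k}\to\ell_T/\nu$. Since $\ell_T\le\ell_{S_m}$, (5) gives
$$\lim_k\Lambda(X_m,X_k)=\Lambda(X_m,\ell_T/\nu)\le\nu_m/\nu .$$
The right side tends to 1. So $(X_k)$ is admissible, and $[T]\in\hat{\mathcal X}$.

### 3.3. Part (b): the conditions are necessary

Scale $T$ so that $\ell_T=\ell_\xi$ for an admissible sequence $\xi=(X_k)$. Pass to a subsequence with $d(X_k,X_{k+1})<2^{-k}$, and let $S_k$ be $X_k$ scaled by $\exp(2^{1-k})$. Then $\operatorname{vol}(S_k)\ge1$, and there are equivariant 1-Lipschitz maps
$$S_1\to S_2\to S_3\to\cdots,$$
which are onto by minimality.

For $x\in S_1$, write $x_k$ for its image in $S_k$. The pseudometrics $d_k(x,y)=d_{S_k}(x_k,y_k)$ on $S_1$ decrease to an invariant pseudometric $d_\infty$. The associated metric space $S_\infty$ is connected and satisfies the four-point condition, so it is a tree by (F2). Its length function is
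$$\inf_x\inf_kd_k(x,gx)=\inf_k\ell_{S_k}(g)=\ell_T(g).$$
By (F3), we may regard $T$ as an invariant subtree of $S_\infty$.

*Arc stabilizers are trivial* (compare the converse of Theorem 2 in [H1]). Suppose that $g\ne1$ fixes the points of $S_\infty$ represented by $x$ and $y$. In $S_k$, project $x_k$ and $y_k$ to the axis $A_g$. Some power $g^j$, depending on $k$, moves the first projection to within $\ell_{S_k}(g)$ of the second. By (F1),
$$\begin{aligned}d_\infty(x,y)=d_\infty(g^jx,y)&\le d_k(g^jx,y)\\&\le d_{S_k}(x_k,A_g)+\ell_{S_k}(g)+d_{S_k}(y_k,A_g)\\&=\tfrac12\big(d_k(x,gx)+d_k(y,gy)\big).\end{aligned}$$
The last expression tends to 0, so the two fixed points coincide.

*Orbits are not dense.* Suppose that $x\in S_1$ represents a point of $T$ whose orbit is dense in $T$, and let $\varepsilon=1/(3n)$. The open $\varepsilon/2$-balls about the orbit cover the connected space $T$. Hence the elements $g$ with $d_\infty(x,gx)<\varepsilon$ generate $F$. Choose finitely many of them, $g_1,\dots,g_s$, that generate, and then choose $k$ with $d_k(x,g_ix)<\varepsilon$ for all $i$.

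The translates of the arcs $[x_k,g_ix_k]$ form an invariant subtree, so they cover $S_k$. Thus every point of $S_k/F$ is within $\varepsilon/2$ of the image of $x_k$. Take this image and the points of valence at least 3 as the vertices of $S_k/F$. There are then at most $3n-2$ edges. Each has length at most $\varepsilon$, since its midpoint is within $\varepsilon/2$ of a vertex. Therefore
$$1\le\operatorname{vol}(S_k)\le(3n-2)\varepsilon<1,$$
a contradiction. This completes the proof of Theorem 1. $\blacksquare$
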